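\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\too}{\longrightarrow}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lsF}{\mathscr{F}}
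\newcommand{\lsG}{\mathscr{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cMod}{\widehat{\Mod}\vphantom{\Mod}}
\newcommand{\Spi}{\mathcal{S}_{\pi\text{-}\mathrm{fin}}}
\newcommand{\cch}{\widehat{\chi}}
\newcommand{\LKt}{L_{\KK(t)}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{A Direct Proof of Transchromatic Higher Semiadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben-Moshe's theorem that the categorified transchromatic character is a parameterized semiadditive map.
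The original proof rests on Lurie's tempered ambidexterity theorem.
Ours takes place in ordinary local systems, and its two substantial inputs are $\KK(n)$-local ambidexterity and the Ravenel--Wilson computation.
The character isomorphism for $\pi$-finite spaces, its coherent compatibility with integration, and the formula for chromatic cardinalities all follow.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Characters and Integration}

All categories in this paper are $\infty$-categories.

The character of a representation of a finite group $G$ is a function on the free loop space of $\BB G$, and inducing a representation from a subgroup amounts to summing its character along the fibers of the map of free loop spaces.
Both facts have chromatic analogues.
Fix a prime $p$, a Lubin--Tate spectrum $E = E_n$ of height $n \geq 1$, and an integer $0 \leq t \leq n$.%
\footnote{For $n=0$ the character and its categorification are identity maps.}
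We write
\[
	h := n-t, \qquad LX := \Map(\BB\ZZ_p^h, X), \qquad \Lambda := (\QQ_p/\ZZ_p)^h.
\]
Let $C_t$ be the $\KK(t)$-local splitting algebra, over which the $p$-divisible group of $E$ becomes the direct sum of its connected part and $\Lambda$.
For a $\pi$-finite space $X$, the transchromatic character of Hopkins--Kuhn--Ravenel \cite{HKR}, Stapleton \cite{Sta} and Lurie \cite{Ell3} is a ring map
\[
	\chi\colon E^X \too C_t^{LX}.
\]

By the ambidexterity theorem of Hopkins--Lurie \cite{HL}, both sides have integration maps as well as restriction maps.
By Harpaz \cite{Har}, these make both sides into functors on the category $\Span(\Spi)$ of spans of $\pi$-finite spaces.
Ben-Moshe \cite{BM} showed that the character respects all of this structure.

\begin{theorem}[Theorem \ref{span}]\label{span-intro}
	The character induces an isomorphism $C_t \otimes_E E^X \simeq C_t^{LX}$ of functors of $X \in \Span(\Spi)$.
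\end{theorem}

In particular, this determines the chromatic cardinalities of all $\pi$-finite spaces (Corollary \ref{card}).

\subsection{The Categorified Character}

Theorem \ref{span-intro} comes from a statement about local systems.
Write $\cMod_E$ for the category of $\KK(n)$-local $E$-modules and $\cMod_{C_t}$ for that of $\KK(t)$-local $C_t$-modules.
Lurie lifted the character to a functor $\cch_X\colon \cMod_E^X \to \cMod_{C_t}^{LX}$.
The main theorem of \cite{BM} says that these functors intertwine $f^*$, $f_!$ and $f_*$ with $(Lf)^*$, $(Lf)_!$ and $(Lf)_*$, for every map $f$ of $\pi$-finite spaces.
In the terminology recalled in Section \ref{sec-norm}, it reads as follows.

\begin{theorem}[Theorem \ref{main}]\label{main-intro}
	The $\Spi$-parameterized categories $\cMod_E^{(-)}$ and $\cMod_{C_t}^{L(-)}$ are semiadditive, and the functors $\cch_X$ are the components of a semiadditive parameterized map
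	\[
		\cch\colon \cMod_E^{(-)} \too \cMod_{C_t}^{L(-)}.
	\]
\end{theorem}

Our purpose is to prove this theorem directly.
A point $\gamma \in LX$ is represented by maps $T_k := \BB(\ZZ/p^k)^h \to X$ for large $k$, and we define the categorified character by its stalks,
\[
	\cch_X(M)_\gamma = \LKt \colim_k\, \bigl(C_t \otimes_{E^{T_k}} \lim\nolimits_{T_k} M\bigr).
\]
This is visibly compatible with pullback, so the issue is to show that the comparison map $\beta_f\colon \cch f_* \to (Lf)_* \cch$ is invertible.
The argument has three steps.
\begin{enumerate}
	\item For $K = \BB^m\Fp$, the character $C_t \otimes_E E^K \to C_t^{LK}$ is an isomorphism.
	For $m=1$ this restates the definition of $C_t$.
	For larger $m$, the Ravenel--Wilson theorem shows that it is a split injection, and the two ranks agree by Vandermonde's identity.

	\item Let $f$ be the fiber of a map $c\colon Y \to \BB^m\Fp$, and let $\gamma \in LY$.
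	If $c\gamma$ is not null, then step (1) supplies an idempotent which forces both sides of $\beta_f$ to vanish at $\gamma$.
	If $c\gamma$ is null, we may assume that $f$ is a projection.
	Ambidexterity then reduces us to local systems pulled back from the base, for which the claim is again step (1).

	\item Postnikov towers and Sylow subgroups reduce an arbitrary map to step (2).
\end{enumerate}

\subsection{Relation to Other Work}

\subsubsection{Tempered Ambidexterity}

The proof in \cite{BM} factors $\cch$ through several categories of tempered local systems, promotes each factor to a parameterized adjoint, and applies the tempered Beck--Chevalley and ambidexterity theorems \cite[Theorems 7.1.6 and 7.2.10]{Ell3}.
It is the only earlier proof that we know of.
In particular, Ragimov's work on universal characters \cite{Rag} takes the compatibility of $\chi$ with integration as an input.

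Our proof uses neither these theorems of Lurie, nor his character isomorphism for $\pi$-finite spaces, nor any result of \cite{BM}.
Its two substantial inputs each concern a single height.
They are the Hopkins--Lurie theorem, which is needed to make sense of the integration maps in the first place, and the Ravenel--Wilson theorem \cite{RW}, on which Lurie's theory also depends.
Tempered local systems appear only in Proposition \ref{compare}, where we unwind Lurie's definition to check that our functor is his.

\subsubsection{Sources of the Method}

The formula that we adopt as a definition is Lurie's description of his functor \cite[\S6.4]{Ell3}, and it categorifies the construction of characters in \cite{HKR,Sta}.
The reduction to Eilenberg--MacLane spaces, and their study through the cup product, follow the pattern of \cite{HL} and \cite[\S4.4]{Ell3}.
The reduction to local systems pulled back from the base is the parameterized form of an observation of Ben-Moshe--Carmeli--Schlank--Yanovski \cite[Proposition 2.31]{BMCSY}, which rests on the norm square of Carmeli--Schlank--Yanovski \cite[Theorem 3.2.3]{CSY}; see also Cnossen--Lenz--Linskens \cite[\S3]{CLL}.
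We prove both in the form needed here.
Our contribution is to show, through the rank count of step (1) and the dichotomy of step (2), that these tools suffice.

To deduce Theorem \ref{span-intro} we follow \cite{BM} in using the universal property of parameterized spans \cite{CLL}, but we do not need the $2$-category of iterated spans.

\subsection{Organization}

Section \ref{sec-norm} contains the formal statements about norms.
In Section \ref{sec-char} we construct the categorified character and compare it with Lurie's.
In Section \ref{sec-proof} we carry out the three steps above and prove Theorem \ref{main-intro}.
In Section \ref{sec-decat} we deduce Theorem \ref{span-intro} and compute cardinalities.

\section{Norms and Beck--Chevalley Maps}\label{sec-norm}

\subsection{Definitions}

A \emph{parameterized category} is a functor $\CC\colon \Spi^\op \to \Cat$, and a \emph{parameterized map} is a natural transformation of such functors.
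Suppose that for every $f\colon X \to Y$ the functor $f^*\colon \CC_Y \to \CC_X$ has adjoints $f_! \dashv f^* \dashv f_*$, and that both satisfy base-change for pullback squares.

The \emph{norm map} $\Nm_f\colon f_! \to f_*$ is defined by induction on the truncation level of $f$ \cite[Construction 4.1.8]{HL}.
For an isomorphism it is the evident identification.
In general, let $\delta\colon X \to X \times_Y X$ be the diagonal, let $q_1, q_2$ be the projections, and assume that $\Nm_\delta$ is invertible.
Put
\[
	\mu\colon \Id \too \delta_*\delta^* \xrightarrow{\ \Nm_\delta^{-1}\ } \delta_!\delta^*.
\]
Then $\Nm_f$ is the map adjoint to
\[
	\nu_f\colon f^*f_! \xleftarrow{\ \sim\ } q_{2!}q_1^* \xrightarrow{\ \mu\ } q_{2!}\delta_!\delta^*q_1^* \simeq \Id.
\]
We call $\CC$ \emph{semiadditive} if all of its norm maps are invertible.

\begin{example}\label{ambi}
	For a $\KK(s)$-local commutative ring spectrum $A$, let $\cMod_A$ be the category of $\KK(s)$-local $A$-modules.
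	Then $\cMod_A^{(-)}$ is semiadditive by the Hopkins--Lurie theorem (\cite[Theorem 5.2.1]{HL}, see also \cite[Theorem 5.3.1]{CSY}).
	The functor $L\colon \Spi \to \Spi$ preserves pullbacks, and hence diagonals.
	Therefore $\cMod_A^{L(-)}$ is semiadditive too, its norm map for $f$ being $\Nm_{Lf}$.
\end{example}

\begin{defn}
	Let $F\colon \CC \to \DD$ be a parameterized map between semiadditive parameterized categories.
	The isomorphism $Ff^* \simeq f^*F$ has two mates, the \emph{Beck--Chevalley maps}
	\[
		\alpha_f\colon f_!F \too Ff_!, \qquad \beta_f\colon Ff_* \too f_*F.
	\]
	We say that $f$ is \emph{good} if $\beta_f$ is invertible, and that $F$ is \emph{semiadditive} if $\alpha_f$ and $\beta_f$ are invertible for all $f$.
\end{defn}

Mates are compatible with pasting.
Thus, for composable maps,
\begin{equation}\label{paste}
	\beta_{fg}(M) \simeq f_*\beta_g(M) \circ \beta_f(g_*M),
\end{equation}
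so that good maps are closed under composition.
Likewise, if $f'\colon X' \to Y'$ is the pullback of $f\colon X \to Y$ along $u\colon Y' \to Y$, then base-change identifies
\begin{equation}\label{base}
	u^*\beta_f(M) \simeq \beta_{f'}(M|_{X'}).
\end{equation}

\subsection{Reduction to Constant Coefficients}

We keep $F$ as above.
By the \emph{iterated diagonals} of $f$ we mean its diagonal, the diagonal of its diagonal, and so on.

\begin{lem}\label{norm-square}
	If the iterated diagonals of $f$ are good, then the composition
	\[
		f_!F \xrightarrow{\ \alpha_f\ } Ff_! \xrightarrow{\ F\Nm_f\ } Ff_* \xrightarrow{\ \beta_f\ } f_*F
	\]
	is homotopic to $\Nm_f$.
\end{lem}

\begin{proof}
	We induct on the truncation level, the case of an isomorphism being clear.
	The claim holds for $\delta$ and $\beta_\delta$ is invertible, so $\alpha_\delta$ is invertible and $F\Nm_\delta^{-1} \simeq \alpha_\delta \Nm_\delta^{-1} \beta_\delta$.
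	Since $\beta_\delta$ is compatible with the units of $\delta^* \dashv \delta_*$, we get $F\mu \simeq \alpha_\delta \circ \mu$.
	Together with the naturality of $\alpha_{q_2}$, this shows that the middle square commutes in
	\[\begin{tikzcd}
		f^*f_!F \arrow[d, "\alpha_f"']
		& q_{2!}q_1^*F \arrow[l, "\sim"'] \arrow[r, "\mu"] \arrow[d, "\alpha_{q_2}"']
		& q_{2!}\delta_!\delta^*q_1^*F \arrow[r, "\sim"] \arrow[d, "\alpha_{q_2}\alpha_\delta"]
		& F \arrow[d, equal] \\
		Ff^*f_!
		& Fq_{2!}q_1^* \arrow[l, "\sim"'] \arrow[r, "F\mu"]
		& Fq_{2!}\delta_!\delta^*q_1^* \arrow[r, "\sim"]
		& F.
	\end{tikzcd}\]
	The other two squares commute by pasting of mates.
	Hence $F\nu_f \circ f^*\alpha_f \simeq \nu_f$, which is the adjoint of the claim under $f^* \dashv f_*$.
\end{proof}

\begin{cor}\label{either}
	If all the maps $\alpha_f$ are invertible, or all the maps $\beta_f$ are, then $F$ is semiadditive.
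\end{cor}

\begin{proof}
	In the situation of Lemma \ref{norm-square}, $\alpha_f$ is invertible if and only if $\beta_f$ is.
	Now induct on the truncation level of $f$.
\end{proof}

\begin{prop}\label{constant}
	Suppose that the iterated diagonals of $f\colon X \to Y$ are good, and that $\beta_f(f^*N)$ is invertible for every $N \in \CC_Y$.
	Then $f$ is good.
\end{prop}

\begin{proof}
	Let $M \in \CC_X$.
	By Lemma \ref{norm-square}, $\beta_f(M)$ has a right inverse.
	Let $\eta\colon M \to f^*f_!M$ be the unit.
	The map $f_!\eta$ has a left inverse by the triangle identity, and hence so does $f_*\eta$, as $f_! \simeq f_*$.
	By naturality,
	\[
		f_*F(\eta) \circ \beta_f(M) \simeq \beta_f(f^*f_!M) \circ F(f_*\eta).
	\]
	The right-hand side has a left inverse, so $\beta_f(M)$ has one as well.
\end{proof}

\section{The Categorified Character}\label{sec-char}

\subsection{Construction}

\begin{notn}
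	Let $A_k := (\ZZ/p^k)^h$ and $T_k := \BB A_k$, which form a tower under the reduction maps.
	Let $R := \colim_k E^{T_k}$, formed in commutative ring spectra without localizing.
	Throughout this section, $C$ is a $\KK(t)$-local commutative $R$-algebra.
	We write $E[X] \in \cMod_E$ and $C[X] \in \cMod_C$ for the colimits of the unit over $X$.
	A module is \emph{finite free} if it is a finite direct sum of copies of the unit.
\end{notn}

The cohomology of $\ZZ_p^h$ with finite coefficients is the colimit of the cohomologies of its finite quotients.
Consequently, for $\pi$-finite $X$ we have \cite[Proposition 3.4.7]{Ell3}
\begin{equation}\label{loops}
	\colim_k \Map(T_k, X) \iso LX.
\end{equation}
If $\tau_k \in LT_k$ denotes the point given by the quotient map $\ZZ_p^h \to A_k$, then $u\colon T_k \to X$ \emph{represents} the point $Lu(\tau_k) \in LX$.

\begin{defn}
	The \emph{character} $\chi\colon E^X \to C^{LX}$ is the limit over $k$ of the maps
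	\[
		E^X \too (E^{T_k})^{\Map(T_k, X)} \too C^{\Map(T_k, X)},
	\]
	the first of which is restriction along the evaluation $T_k \times \Map(T_k, X) \to X$.
\end{defn}

The same recipe applies to local systems.

\begin{const}\label{cch}
	Let $\EE := \colim_k \cMod_E^{T_k}$, the colimit in $\Cat$ along the pullback functors.
	This is a stable symmetric monoidal category, and the mapping spectrum from its unit to the image of $N \in \cMod_E^{T_k}$ is
	\[
		\Gamma(N) = \colim_{j \geq k}\, \lim\nolimits_{T_j} (N|_{T_j}).
	\]
	The functor $\Gamma$ is lax symmetric monoidal, so it takes values in modules over $\Gamma(\one) = R$.
	Define
	\[
		\phi\colon \EE \too \cMod_C, \qquad \phi(N) := \LKt(C \otimes_R \Gamma(N)).
	\]
	Restriction along evaluation gives symmetric monoidal functors
	\[
		\cMod_E^X \too \Fun(\Map(T_k, X), \cMod_E^{T_k}) \too \Fun(\Map(T_k, X), \EE),
	\]
	and these composites are natural in $X$ and compatible as $k$ varies.
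	Passing to the limit over $k$ by \eqref{loops} and composing with $\phi$, we obtain the \emph{categorified character}
	\[
		\cch_X\colon \cMod_E^X \too \EE^{LX} \xrightarrow{\ \phi\ } \cMod_C^{LX}.
	\]
	Both arrows are natural in $X \in \Spi$, so $\cch$ is a parameterized map $\cMod_E^{(-)} \to \cMod_C^{L(-)}$.
\end{const}

From now on, Beck--Chevalley maps and goodness refer to $\cch$.

\begin{lem}\label{basic}
	The categorified character has the following properties.
	\begin{enumerate}
		\item $\cch_X$ is exact and lax symmetric monoidal, naturally in $X$, and $\one \to \cch_X(\one)$ is invertible.
		\item On endomorphisms of the unit, $\cch_X$ induces $\chi\colon E^X \to C^{LX}$.
		\item $\cch_\pt \simeq \LKt(C \otimes_E -)$.
		\item For $f\colon X \to \pt$, the map $\beta_f(\one)\colon \LKt(C \otimes_E E^X) \to C^{LX}$ is the $C$-linear extension of $\chi$.
	\end{enumerate}
\end{lem}

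\begin{proof}
	The functor $\phi$ is exact and lax symmetric monoidal, it preserves the unit, and it induces $R \to C$ on endomorphisms of the unit.
	This gives (1) and (2).
	Since $E[T_k]$ is finite free, $M^{T_k} \simeq E^{T_k} \otimes_E M$ for $M \in \cMod_E$.
	Thus $\Gamma(M) \simeq R \otimes_E M$, which gives (3).
	For (4), the definition of $\beta_f$ as a mate shows that the composite map of mapping spectra
	\[
		\hom(\one, f_*\one) \xrightarrow{\ \cch_\pt\ } \hom(\one, \cch_\pt f_*\one) \xrightarrow{\ \beta_f\ } \hom(\one, (Lf)_*\one)
	\]
	corresponds under adjunction to the map in (2).
\end{proof}

\subsection{The Splitting Algebra}

The proof of semiadditivity will use a single property of $C_t$.

\begin{defn}
	We say that $C$ is \emph{split} if $\chi\colon C \otimes_E E^{\BB\Fp} \to C^{L\BB\Fp}$ is an isomorphism.
\end{defn}

Let $\GG$ be the Quillen $p$-divisible group of $E$, so that $\Spec E^{\BB A} = \Hom(\widehat{A}, \GG)$ for a finite abelian $p$-group $A$ with Pontryagin dual $\widehat{A}$.
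The Quillen $p$-divisible group $\GG^\circ$ of $C_t$ is described in the same way by the rings $C_t^{\BB A}$, and the maps $E^{\BB A} \to C_t^{\BB A}$ exhibit it as the connected part of $\GG_{C_t}$.
By definition \cite[\S2.7]{Ell3}, $C_t$ comes with a homomorphism $\rho\colon \Lambda \to \GG_{C_t}$ which, together with this inclusion, gives
\begin{equation}\label{splitting}
	\Lambda \oplus \GG^\circ \iso \GG_{C_t}.
\end{equation}
The restrictions of $\rho$ to the subgroups $\Lambda[p^k] = \widehat{A}_k$ are classified by compatible maps $E^{T_k} \to C_t$.
These make $C_t$ an $R$-algebra, for which $\chi$ is the usual transchromatic character.

\begin{lem}\label{ct-split}
	The $R$-algebra $C_t$ is split.
\end{lem}

\begin{proof}
	We have $L\BB\Fp \simeq \Map(T_1, \BB\Fp) \simeq \Lambda[p] \times \BB\Fp$.
	On the component of $\lambda \in \Lambda[p] = \Hom(A_1, \Fp)$, the evaluation map is induced by the homomorphism $A_1 \times \Fp \to \Fp$ given by $(a,x) \mapsto \lambda(a) + x$.
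	Therefore the ring map in question corresponds to
	\[
		\Lambda[p] \times \GG^\circ[p] \too \GG_{C_t}[p], \qquad (\lambda, y) \mapsto \rho(\lambda) + y,
	\]
	which is the $p$-torsion of the isomorphism \eqref{splitting}.
\end{proof}

The next proposition reconciles the two definitions of $\cch$.
It plays no part in the proof that $\cch$ is semiadditive.

\begin{prop}\label{compare}
	For $C = C_t$, Construction \ref{cch} agrees with the categorified transchromatic character of \cite{Ell3,BM}.
\end{prop}

\begin{proof}
	We recall the definition of the latter, which we denote by $\cch'$.
	One regards $M \in \cMod_E^X$ as a tempered local system \cite[Theorem 6.3.1]{Ell3} and extends scalars to $C_t$.
	The result is the tempered local system
	\[
		\lsF(T \xrightarrow{u} X) = C_t \otimes_E \lim\nolimits_T u^*M,
	\]
	where $T$ ranges over classifying spaces of finite abelian groups.
	Let $\Psi$ be the functor from $\GG^\circ$-tempered local systems on $LX$ to $\GG_{C_t}$-tempered local systems on $X$ given by $(\Psi\lsG)(u) = \lsG(Lu)$, and let $\Phi$ be its left adjoint.
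	Then $\cch'_X(M)_\gamma := \LKt\,(\Phi\lsF)(\gamma)$ for $\gamma\colon \pt \to LX$.

	If $u\colon T_k \to X$ represents $\gamma$, then the unit $\lsF(u) \to (\Phi\lsF)(Lu)$, followed by restriction to the point $\tau_k$, induces a map
	\[
		C_t \otimes_{E^{T_k}} \lim\nolimits_{T_k} u^*M \simeq C_t \otimes_{C_t \otimes_E E^{T_k}} \lsF(u) \too (\Phi\lsF)(\gamma).
	\]
	Lurie's formula for $\Phi$ \cite[Theorem 6.4.9 and Example 6.4.12]{Ell3} says that this map is an isomorphism.
	It is natural in $M$ and $u$, and compatible as $k$ varies because $\tau_{k+1}$ maps to $\tau_k$.
	Taking the colimit over $k$ and localizing gives $\cch_X \simeq \cch'_X$.
	Finally, the parameterized structure on $\cch'$ in \cite{BM} is the one for which $\Phi \dashv \Psi$ is a parameterized adjunction.
	For this structure the unit is natural in $X$, and so is our isomorphism.
\end{proof}

\section{Semiadditivity of the Character}\label{sec-proof}

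By Example \ref{ambi}, Lemma \ref{ct-split} and Proposition \ref{compare}, Theorem \ref{main-intro} is the case $C = C_t$ of the following.

\begin{thm}\label{main}
	For every split $\KK(t)$-local commutative $R$-algebra $C$, the parameterized map $\cch\colon \cMod_E^{(-)} \to \cMod_C^{L(-)}$ is semiadditive.
\end{thm}

By Corollary \ref{either}, we have to show that every map of $\pi$-finite spaces is good.

It is convenient to enlarge $C$ first.
Let $E_t$ be a Lubin--Tate spectrum of height $t$, with $E_0 := \QQ$, and put $C' := \LKt(C \otimes E_t)$.
Extension of scalars $b\colon \cMod_C \to \cMod_{C'}$ is conservative by the K\"unneth formula for $\KK(t)$.
It preserves colimits, so it commutes with all the functors $f_*$ by Corollary \ref{either}.
The categorified character for $C'$ is $b \circ \cch$, and hence $\beta_f(M)$ is invertible for $C$ if and only if it is invertible for $C'$.
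In particular $C'$ is split, by Lemma \ref{basic}(4), and we may replace $C$ by $C'$.

\begin{notn}
	For the rest of this section, $C$ is split and admits a map of commutative ring spectra from $E_t$.
\end{notn}

\subsection{Eilenberg--MacLane Spaces}

We use the following part of the Ravenel--Wilson computation \cite[Theorem 9.2]{RW}.
See \cite[Appendix]{JW} for $p=2$, and \cite[\S2]{HL} for a treatment of all primes and all formal groups.

\begin{thm}[Ravenel--Wilson]\label{rw}
	For $s, m \geq 1$, the $\KK(s)_*$-algebra $\KK(s)_*(\BB^m\Fp)$ is concentrated in even degrees and has rank $p^{\binom{s}{m}}$.
	It is generated by the image of the map induced by the cup product $(\BB\Fp)^m \to \BB^m\Fp$.
\end{thm}

If the Morava K-theory of a space is even and of finite rank, then its completed Lubin--Tate homology is free of the same rank, and reduces to the Morava K-theory modulo the maximal ideal \cite[Proposition 8.4]{HS}.
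So $E[\BB^m\Fp]$ is finite free of rank $p^{\binom{n}{m}}$ and, by base-change from $E_t$, the module $C[\BB^m\Fp]$ is finite free of rank $p^{\binom{t}{m}}$.
These assertions hold trivially for $m=0$, as does the second for $t=0$.

Since $H^*(\BB\ZZ_p^h; \Fp)$ is exterior on $h$ classes of degree one, we have
\[
	L\BB^m\Fp \simeq \prod_{j=0}^m (\BB^j\Fp)^{\binom{h}{m-j}}.
\]
Vandermonde's identity $\sum_j \binom{t}{j}\binom{h}{m-j} = \binom{n}{m}$ therefore shows that
\begin{equation}\label{ranks}
	E[\BB^m\Fp] \text{ and } C[L\BB^m\Fp] \text{ are finite free of the same rank } p^{\binom{n}{m}}.
\end{equation}

\begin{prop}\label{em}
	For $K = \BB^m\Fp$ with $m \geq 0$, the map $\chi\colon C \otimes_E E^K \to C^{LK}$ is an isomorphism.
\end{prop}

\begin{proof}
	For $m=0$ we have $LK = K$ and the claim is clear, so let $m \geq 1$.
	Let $W := ((\BB\Fp)^m)^r$ and let $g\colon W \to K$ be the sum of the $r$ cup products.
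	The image of $g$ in $\KK(n)_*(K)$ contains all products of at most $r$ of the generators from Theorem \ref{rw}.
	As the rank is finite, we can choose $r$ so that $g$ is surjective on $\KK(n)$-homology.
	By Nakayama's lemma, the map of finite free modules $E[W] \to E[K]$ is then a split surjection.
	Thus the left map is a split injection in the square
	\[\begin{tikzcd}
		C \otimes_E E^K \arrow[r, "\chi"] \arrow[d, "g^*"'] & C^{LK} \arrow[d, "(Lg)^*"] \\
		C \otimes_E E^W \arrow[r, "\chi"] & C^{LW}.
	\end{tikzcd}\]
	By the K\"unneth formula, the bottom map is a tensor power of the character of $\BB\Fp$, so it is invertible because $C$ is split.
	Hence the top map has a left inverse.
	By \eqref{ranks} it is given by a square matrix over the commutative ring $\pi_0 C$, so it is invertible.
\end{proof}

\begin{cor}\label{projection}
	Let $K = \BB^m\Fp$ and let $f\colon K \times Y \to Y$ be the projection.
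	Then $\beta_f(f^*N)$ is invertible for every $N \in \cMod_E^Y$.
\end{cor}

\begin{proof}
	The lax monoidal structure of $\cch$ and the projection maps, such as $f_*\one \otimes N \to f_*f^*N$, give a square
	\[\begin{tikzcd}
		\cch(f_*\one) \otimes \cch(N) \arrow[r] \arrow[d, "\beta_f(\one) \otimes \Id"'] & \cch(f_*f^*N) \arrow[d, "\beta_f(f^*N)"] \\
		(Lf)_*\one \otimes \cch(N) \arrow[r] & (Lf)_*(Lf)^*\cch(N).
	\end{tikzcd}\]
	It commutes, since both composites are adjoint to the map $\cch(f^*f_*\one) \otimes \cch(f^*N) \to \cch(f^*N)$ induced by the counit $f^*f_*\one \to \one$.
	The horizontal maps are invertible because $E[K]$ and $C[LK]$ are finite free, while $\cch$ is exact and preserves the unit.
	By \eqref{base} and Lemma \ref{basic}(4), $\beta_f(\one)$ is the pullback to $LY$ of the isomorphism of Proposition \ref{em}.
\end{proof}

\subsection{Principal Fibrations}

The invertibility of $\beta_f$ can be checked at each point of $LY$, and \eqref{base} has the following immediate consequence.

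\begin{lem}\label{local}
	Let $f\colon X \to Y$, and let $u\colon T_k \to Y$ represent $\gamma \in LY$.
	If the pullback of $f$ along $u$ is good, then $\beta_f$ is invertible at $\gamma$. \qed
\end{lem}

\begin{defn}
	A map $f\colon X \to Y$ of $\pi$-finite spaces is \emph{principal of degree $m \geq 0$} if it is the pullback of $0\colon \pt \to \BB^m\Fp$ along some map $c\colon Y \to \BB^m\Fp$.
\end{defn}

The diagonal of such a map is principal of degree $m-1$ if $m \geq 1$, and is an isomorphism if $m=0$.

\begin{prop}\label{principal}
	Principal maps are good.
\end{prop}

\begin{proof}
	We induct on the degree $m$.
	Let $K = \BB^m\Fp$, let $f\colon X \to Y$ be the fiber of $c\colon Y \to K$, and fix $\gamma \in LY$.
	We show that $\beta_f$ is invertible at $\gamma$.

	\underline{Case 1}: $c\gamma\colon \BB\ZZ_p^h \to K$ is null.
	By \eqref{loops}, we can represent $\gamma$ by a map $u\colon T_k \to Y$ for which $cu$ is null.
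	If $m=0$, the pullback of $f$ along $u$ is an isomorphism.
	Otherwise it is the projection $\BB^{m-1}\Fp \times T_k \to T_k$.
	The iterated diagonals of this projection are good by induction, so it is good by Proposition \ref{constant} and Corollary \ref{projection}.
	We conclude by Lemma \ref{local}.

	\underline{Case 2}: $c\gamma$ is not null.
	The fiber of $Lf$ over $\gamma$ is then empty, so the target of $\beta_f(M)$ vanishes at $\gamma$.
	The source $\cch(f_*M)_\gamma$ is a module over the commutative $C$-algebra $S := \cch(f_*\one)_\gamma$, so it suffices to show that $S = 0$.

	If $a \in \pi_0 E^Y$ satisfies $f^*a = 0$, then $\one \xrightarrow{a} \one \to f_*\one$ is null.
	Applying $\cch$, we see from Lemma \ref{basic}(2) that $\chi(a)(\gamma) \in \pi_0 C$ maps to zero in $\pi_0 S$.
	For any $x \in \pi_0 E^K$ this applies to $a = c^*x - z^*x$, where $z\colon Y \to K$ is the zero map.
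	Thus the equation
	\[
		e(c\gamma) = e(0) \quad \text{in } \pi_0 S
	\]
	holds for all elements of the form $e = \chi(x)$.
	By Proposition \ref{em} and \eqref{ranks}, these span $\pi_0 C^{LK}$ over $\pi_0 C$, so it holds for every $e \in \pi_0 C^{LK}$.
	Taking $e$ to be the idempotent of the component of $0 \in LK$ gives $0 = 1$ in $\pi_0 S$.
\end{proof}

\subsection{The General Case}

It remains to deal with homotopy groups that are not $p$-groups.

\begin{lem}\label{coprime}
	Let $j \geq 2$, and suppose that each fiber of $f\colon X \to Y$ is of the form $\BB^jV$ for a finite abelian group $V$ of order prime to $p$.
	Then $f$ is good.
\end{lem}

\begin{proof}
	Pullback along any such map is an equivalence on local systems with values in $\cMod_E$ or $\cMod_C$.
	Indeed, working fiberwise, it suffices to treat $\BB^jV \to \pt$.
	Pullback along $\pt \to \BB^jV$ is fully faithful, because the fiber $\BB^{j-1}V$ has the $\ZZ_{(p)}$-homology of a point.
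	It has pullback along $\BB^jV \to \pt$ as a section, so both functors are equivalences.

	Next, a fiber of $\Map(T_k, X) \to \Map(T_k, Y)$ is the space of sections of a fibration over $T_k$ with fiber $\BB^jV$.
	Since $H^i(A_k; V) = 0$ for $i > 0$, this space is $\BB^j(V^{A_k})$, and it is unchanged on increasing $k$.
	By \eqref{loops}, $Lf$ satisfies the hypothesis of the lemma as well.
	So $f^*$ and $(Lf)^*$ are both equivalences, and the mate $\beta_f$ is invertible.
\end{proof}

\begin{lem}\label{p-group}
	If $X$ is connected and $P := \pi_1X$ is a $p$-group, then every map $X \to T_k$ is good.
\end{lem}

\begin{proof}
	Factor the map as $X \to \BB P \to \BB A \to T_k$, where $A$ is the image of $P$ in $A_k$.
	A chain of subgroups from $A$ to $A_k$, each of index $p$ in the next, writes the third map as a composite of principal maps of degree $1$.
	The surjection $P \to A$ is a composite of central extensions by $\Fp$, so the second map is a composite of principal maps of degree $2$.

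	For $j \geq 2$, the $P$-module $\pi_jX$ has a finite filtration in which each quotient either has order prime to $p$ or is $\Fp$ with the trivial action.
	Refining the Postnikov tower accordingly writes $X \to \BB P$ as a composite of maps as in Lemma \ref{coprime} and principal maps of degree $j+1$, for various $j$.
	All the factors are good, by Lemma \ref{coprime} and Proposition \ref{principal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
	By Lemma \ref{local}, it suffices to show that every map $f\colon X \to T_k$ is good.
	For each component of $X$, let $g_i\colon X_i \to X$ be the connected cover of that component corresponding to a Sylow $p$-subgroup of its fundamental group.
	For $M \in \cMod_E^X$, the composition
	\[
		M \too \bigoplus_i g_{i*}g_i^*M \simeq \bigoplus_i g_{i!}g_i^*M \too M
	\]
	is, at each point, multiplication by the degree of the relevant cover, which is prime to $p$.
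	So $M$ is a retract of $\bigoplus_i g_{i*}g_i^*M$.
	The maps $fg_i$ are good by Lemma \ref{p-group}.
	If the $g_i$ are also good, then $\beta_f$ is invertible on each $g_{i*}g_i^*M$ by \eqref{paste}, and hence on $M$.
	Thus $f$ is good whenever the $g_i$ are.

	Suppose first that $f$ is a finite cover.
	The fundamental groups of $X$ are then $p$-groups, so the $g_i$ are inclusions of components.
	These are principal of degree $0$, and hence $f$ is good.
	By Lemma \ref{local}, it follows that all finite covers of $\pi$-finite spaces are good.
	For arbitrary $f$ the $g_i$ are finite covers, which completes the proof.
\end{proof}

\section{Integration and Cardinalities}\label{sec-decat}

We now return to $C = C_t$.
Let $\PP$ be the parameterized category $X \mapsto \Span((\Spi)_{/X})$, with $f^*$ given by pullback.
The adjunction between post-composition and pullback on slices induces adjunctions on spans, which exhibit post-composition with $f$ as both $f_!$ and $f_*$.
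The theorem of Cnossen--Lenz--Linskens \cite[Theorem A]{CLL} says that $\PP$ is semiadditive and that, for every semiadditive $\CC$, evaluation at $\pt \in \PP_\pt$ is an equivalence from the category of semiadditive maps $\PP \to \CC$ to $\CC_\pt$.

For $A = E$ or $A = C_t$, let $U_A\colon \PP \to \cMod_A^{(-)}$ be the semiadditive map corresponding to the unit.
Its component at the point is the functor $A^{(-)}\colon \Span(\Spi) \to \cMod_A$ which records restriction and integration.

\begin{thm}\label{span}
	The maps $\chi\colon C_t \otimes_E E^X \to C_t^{LX}$ are the components of an isomorphism of functors $\Span(\Spi) \to \cMod_{C_t}$.
\end{thm}

\begin{proof}
	Since $L$ preserves pullbacks, the functors $(\Spi)_{/X} \to (\Spi)_{/LX}$ preserve pullbacks and are natural in $X \in \Spi^\op$.
	Applying $\Span$ gives a parameterized map $\ell\colon \PP \to \PP_{L(-)}$, which is semiadditive because $L$ commutes with post-composition.
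	By Theorem \ref{main}, both composites in the square
	\[\begin{tikzcd}
		\PP \arrow[r, "U_E"] \arrow[d, "\ell"'] & \cMod_E^{(-)} \arrow[d, "\cch"] \\
		\PP_{L(-)} \arrow[r, "U_{C_t}"] & \cMod_{C_t}^{L(-)}
	\end{tikzcd}\]
	are semiadditive.
	Both send $\pt$ to $C_t$, so they are isomorphic.
	Over the point, Lemma \ref{basic}(3) turns this into an isomorphism
	\[
		\theta_X\colon \LKt(C_t \otimes_E E^X) \iso C_t^{LX},
	\]
	natural in $X \in \Span(\Spi)$.

	To identify $\theta_X$, write $X = f_*f^*\pt$ in $\PP_\pt$, where $f\colon X \to \pt$.
	An isomorphism of parameterized maps intertwines their Beck--Chevalley maps, and those of $U_E$, $\ell$ and $U_{C_t}$ are the identifications $U_E(X) = E^X$, $\ell(X) = LX$ and $U_{C_t}(LX) = C_t^{LX}$.
	So $\theta_X$ is $\beta_f(\one)$, which is the character by Lemma \ref{basic}(4).

	It remains to remove the localization.
	By ambidexterity, the internal mapping object out of $E[X]$, namely the functor $(-)^X$, preserves colimits in $\cMod_E$.
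	As this category is generated by its unit, $E[X]$ is dualizable, and so is its dual $E^X$.
	Dualizable objects of $\cMod_E$ are perfect $E$-modules \cite[Proposition 10.11]{Mat}, so $C_t \otimes_E E^X$ is already $\KK(t)$-local.
\end{proof}

The \emph{cardinality} $|X|_A \in \pi_0A$ is the value of $A^{(-)}$ on the span $\pt \leftarrow X \to \pt$.
For a rational ring spectrum it is the image of the homotopy cardinality $|X|_\QQ \in \QQ$.
We recover the following formula of \cite{BM}, which was anticipated in \cite[Example 2.2.4]{Height}.

\begin{cor}\label{card}
	Every $\pi$-finite space $X$ satisfies $|X|_E = |\Map(\BB\ZZ_p^n, X)|_\QQ$, and this number lies in $\ZZ_{(p)}$.
\end{cor}

\begin{proof}
	By Theorem \ref{span} with $t=0$, the two sides have the same image in $\pi_0C_0$.
	This ring is faithfully flat over $\pi_0E[p^{-1}]$ \cite[Corollary 6.8]{HKR}, so they agree in $\pi_0E[p^{-1}]$.
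	Their common value lies in $\pi_0E \cap \QQ = \ZZ_{(p)}$.
\end{proof}

\end{document}
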